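\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cR}{\mathcal{R}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\eqL}{\equiv^{\mathrm{L}}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}
\title{Type amalgamation without the chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45}
\keywords{simple theories, homogeneous models, independence theorem,
Lascar strong types}
\maketitle

\begin{abstract}
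Buechler and Lessmann proved that dividing in a simple, strongly
homogeneous structure satisfies type amalgamation for Lascar strong
types. We give a short proof of their theorem from the definitions.
The usual argument carries an amalgam along indiscernible sequences and
needs a separate theorem, the chain condition, to keep it free. We
carry it along Morley sequences, where its freeness follows from the
lemma already used to prove symmetry. The same argument shortens the
proof of the independence theorem for simple first-order theories.
\end{abstract}

The aim of this paper is a short proof of type amalgamation in a simple
homogeneous model. We begin by recalling what the theorem says and how
it is usually proved. The body of the paper assumes no result from
simplicity theory.

Dividing gives rise to a notion of freeness that generalizes linear and
algebraic independence. Type amalgamation, also known as the
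independence theorem, concerns two free extensions of one Lascar strong
type. It says that if their parameters are free from each other, then
they have a common free extension. This is the property on which
parallelism and canonical bases rest. For the simple first-order
theories of Shelah \cite{Sh} it is due to Kim and Pillay \cite{KP},
following Kim's proof of symmetry \cite{Ki}. Buechler and Lessmann
\cite[Theorem~3.8]{BL} proved it for strongly homogeneous structures,
where compactness may fail. Their result is Theorem~\ref{thm:main}
below.

The shortest proofs we know share a plan, often credited to Shami
\cite{Sha}; see \cite{Ca}, \cite[\S7.3]{TZ}, \cite[\S3]{BC}, and
\cite{BL} itself. Two tuples with the same Lascar strong type are
joined by finitely many indiscernible sequences, and an amalgam is
carried along these one at a time. At each step nondividing produces
the next amalgam, but does not show that it is free, and freeness is
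needed to continue. The gap is filled by the \emph{chain condition}:
the union of the copies of a nondividing type along an indiscernible
sequence does not divide. This needs its own proof. One establishes it
for Morley sequences, enlarges the base until a tail of the given
sequence is a Morley sequence, and returns to the original base by
transitivity \cite[Lemmas~3.9--3.11]{BL}.

All of that work can be omitted. If a step is taken along a Morley
sequence, the remainder of the sequence is indiscernible over the
tuples just constructed. Kim's lemma, which is needed for symmetry in
any case, then shows that the new amalgam is free. Steps of this kind
suffice because they generate equality of Lascar strong types. We also
let the tuple being amalgamated travel, instead of one of its
parameters, so that strong automorphisms are not needed. Bounded
dividing is used just once, in Kim's lemma. For a simple first-order
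theory, Sections~\ref{sec:homog} and~\ref{sec:div} reduce to textbook
facts and Section~\ref{sec:amalg} is the entire proof.

The closest earlier work is that of Ben Yaacov and Chernikov \cite{BC}.
Our Lemma~\ref{lem:bounded} is in substance their Proposition~3.11,
which they prove after their independence theorem and do not use in it.
Lemma~\ref{lem:step} is modelled on the first step of their
Theorem~3.3, and its sequence of pairs is the standard one
\cite[Lemma~3.2]{BC}. Our contribution is to combine these with Kim's
lemma so as to remove the chain condition. The first two sections
contain known material, mostly from \cite{Ki} and \cite{BL}, with
proofs. The device of adding a representative of a Lascar strong type
to the parameters also comes from \cite{BL}. Treating the existence of
an amalgam as a binary relation is familiar from \cite{Hr}.

\section{Logical structures and indiscernibles}
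\label{sec:homog}

\subsection{Homogeneous structures}

A \emph{logical structure} $(M,\cR)$ is a structure $M$ with a family
$\cR$ of automorphism-invariant finitary relations, closed under finite
unions, finite intersections and permutations of variables. The type
$\tp(a/A)$ records which relations in $\cR$ hold among the entries of
$a$ and the elements of $A$. We write $a\equiv_A b$ for
$\tp(a/A)=\tp(b/A)$.

We fix a \emph{strongly $\lambda$-homogeneous} logical structure: thus
$|M|\geq\lambda$, and sequences of length $<\lambda$ with the same type
are conjugate under an automorphism. Parameter sets and index sets have
cardinality $<\lambda$ unless we say otherwise. As in \cite{BL}, the
realizations of $\tp(a/A)$ are the conjugates of $a$ over $A$. The type
is \emph{large} if it has at least $\lambda$ realizations, and
\emph{small} otherwise.

Indiscernible sequences are infinite and may be indexed by any linear
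order. The \emph{diagram} of an $A$-indiscernible sequence consists of
the types over $A$ of its finite increasing subsequences. Sequences
with the same index order and the same diagram are conjugate over $A$.
A sequence is \emph{based on} $J$ over $A$ if each of its finite
increasing subsequences has the type over $A$ of an increasing
subsequence of $J$. The standing hypothesis of \cite{BL} provides
infinite cardinals $\pi\leq\pi'<\lambda$ with the following property.

\begin{enumerate}
\item[(P)] If $|A|<\pi$ and $J$ is a sequence of length $\pi'$ of
tuples of a fixed length $<\pi$, then some $A$-indiscernible sequence
$(a_n)_{n<\omega}$ is based on $J$ over $A$.
\end{enumerate}
We say that $(a_n)$ is \emph{extracted} from $J$.

\subsection{Indiscernible sequences}

The next three lemmas replace routine uses of compactness. In them, the
set $A$ and the tuples have size $<\pi$.

\begin{lemma}[Stretching]
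\label{lem:stretch}
If $I$ is $A$-indiscernible and $X$ is a linear order with
$|X|\leq\lambda$, then some sequence indexed by $X$ has the diagram of
$I$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. For finite $X$ take a subsequence of $I$.
Otherwise list $X$ as $\{x_\alpha:\alpha<|X|\}$ and choose the terms in
that order. Suppose they have been chosen on
$Y=\{x_\beta:\beta<\alpha\}$. By induction there is a sequence with the
required diagram on $Y\cup\{x_\alpha\}$. An automorphism over $A$
carries its restriction to $Y$ onto the terms already chosen, and so
supplies the term at $x_\alpha$.
\end{proof}

\begin{lemma}
\label{lem:expand}
Let $I=(b_i)_{i\in X}$ be $A$-indiscernible.
\begin{enumerate}[\rm(1)]
\item If $J=(a'_jb'_j)_{j<\pi'}$ and $(b'_j)$ has the diagram of $I$,
then there are $a_i$ such that $(a_ib_i)_{i\in X}$ is $A$-indiscernible
and based on $J$ over $A$.
\item If $b$ has the type over $A$ of the terms of $I$ and $a$ is any
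tuple, then there are $a_i$ such that $(a_ib_i)_{i\in X}$ is
$A$-indiscernible and $a_ib_i\equiv_A ab$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extract from $J$, stretch to $X$, and move the second
coordinates onto $I$ by an automorphism over $A$. For (2), stretch $I$
to $(b'_j)_{j<\pi'}$, choose $a'_j$ with $a'_jb'_j\equiv_A ab$, and
apply (1).
\end{proof}

\begin{lemma}
\label{lem:large}
The following are equivalent: $\tp(a/A)$ is large; it has at least
$\pi'$ realizations; $a$ lies on a nonconstant $A$-indiscernible
sequence.
\end{lemma}

\begin{proof}
Extraction from $\pi'$ distinct realizations gives a nonconstant
indiscernible sequence, which we can conjugate to contain $a$.
Stretching such a sequence gives $\lambda$ distinct realizations.
\end{proof}

\section{Dividing and simplicity}
\label{sec:div}

\subsection{Definitions and first properties}

Fix an infinite cardinal $\kappa\leq\pi$. A tuple or set is
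\emph{short} if it has size $<\kappa$. From now on all tuples denoted
by lower-case letters are short.

\begin{definition}
The type $\tp(a/b)$ \emph{divides over} $C$ if there is a
$C$-indiscernible sequence $(b_i)$ of realizations of $\tp(b/C)$ such
that no $a'$ satisfies $a'b_i\equiv ab$ for all $i$. We say that $A$ is
\emph{free from $B$ over $C$}, and write $A\ind_C B$, if $\tp(a/b)$
does not divide over $C$ for any short $a$ from $A$ and short $b$ from
$B\cup C$.
\end{definition}

Directly from the definition, $A\ind_C\emptyset$ always holds, and
$A\ind_C B$ is preserved by automorphisms, by shrinking $A$ or $B$, and
by adding elements of $B$ to $C$. We use these facts without comment.

\begin{definition}
\label{def:simple}
The structure is \emph{$\kappa$-simple} if it has the following three
properties.
\begin{enumerate}[(1)]
\item \emph{Finite character.} To have $A\ind_C B$ it suffices that the
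defining condition hold for finite $a$ and $b$.
\item \emph{Bounded dividing.} For all $a$ and $A$ there is a short
$B\subseteq A$ with $a\ind_B A$.
\item \emph{Free extension.} If $B\subseteq A\subseteq D$, $|A|<\pi$,
$\tp(a/A)$ is large and $a\ind_B A$, then some $a'\equiv_A a$ satisfies
$a'\ind_B D$.
\end{enumerate}
\end{definition}

We assume for the rest of the paper that $(M,\cR)$ is $\kappa$-simple.
Let $\theta$ be the least regular cardinal $\geq\kappa$. We take
$\theta<\lambda$.

\begin{remark}
This is Definition~2.5(ii) of \cite{BL}, with sizes understood as in
the proofs there. Although ``set'' nominally means ``set of size
$<\pi$'' in that paper, its Lemma~2.4 applies free extension to larger
sets in order to build Morley sequences. Its Lemmas~2.1 and~2.10 use
$\pi'<\lambda$ and $\kappa^+<\lambda$. We need free extension only for
$|D|<\pi'$, and bounded dividing only for $|A|\leq\theta$. We do not
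assume that $\kappa$ is regular.
\end{remark}

\begin{lemma}
\label{lem:div}
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\tp(a/cb)$ does not divide over $c$.
\item Every $c$-indiscernible sequence containing $b$ is indiscernible
over $ca'$ for some $a'\equiv_{cb}a$.
\item $a\ind_c b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), and stretch the given sequence to $(b'_j)_{j<\pi'}$. There
is $a^*$ with $a^*b'_j\equiv_c ab$ for all $j$. Apply
Lemma~\ref{lem:expand}(1) to $(a^*b'_j)_{j<\pi'}$. The resulting first
coordinates are all equal, and their common value $a'$ satisfies (2).

Assume (2). Let $d$ be a tuple from $cb$, and let $(d_i)$ be a
$c$-indiscernible sequence in $\tp(d/c)$. By Lemma~\ref{lem:expand}(2)
there is a $c$-indiscernible sequence $(b_i)$ with $b_id_i\equiv_c bd$.
After conjugating we may apply (2) to it, obtaining $a'$ with
$a'b_i\equiv_c ab$ for all $i$. Then $a'd_i\equiv ad$ for all $i$, and
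the same holds for subtuples of $a$. This proves (3), which trivially
implies (1).
\end{proof}

\begin{lemma}[Pairs]
\label{lem:pairs}
If $a\ind_c b$ and $e\ind_{ca}b$, then $ae\ind_c b$.
\end{lemma}

\begin{proof}
Let $I$ be a $c$-indiscernible sequence containing $b$. By
Lemma~\ref{lem:div}, we can move $ae$ over $cb$ so that $I$ is
indiscernible over $ca$, and then move $e$ over $cab$ so that $I$ is
indiscernible over $cae$.
\end{proof}

\subsection{Small types}

Definition~\ref{def:simple} provides free extensions only for large
types. We remove this restriction now, so that small types need no
further attention.

\begin{lemma}[Extension]
\label{lem:ext}
If $a\ind_c b$ and $D$ is a set, then some $a'\equiv_{cb}a$ satisfies
$a'\ind_c bD$.
\end{lemma}

\begin{proof}
If $\tp(a/cb)$ is large, this is free extension. Suppose that
$\tp(a/c)$ is small. Given $d$ and a $c$-indiscernible sequence $(d_i)$
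in $\tp(d/c)$, Lemma~\ref{lem:expand}(2) gives a $c$-indiscernible
sequence $(a_i)$ with $a_id_i\equiv_c ad$. It is constant by
Lemma~\ref{lem:large}. Hence $a\ind_c d$ for every $d$, and $a'=a$
works. These two cases already prove the lemma when $b$ is empty.

It remains to rule out that $\tp(a/c)$ is large while $\tp(a/cb)$ is
small. In that case the sets $P(b')=\{a':a'b'\equiv_c ab\}$, for
$b'\equiv_c b$, all have the same size $<\pi'$. By the case just proved
we can choose $b_i\equiv_c b$, for $i<\pi'$, free over $c$ from all the
entries of the tuples in $\bigcup_{j<i}P(b_j)$. Applying $a\ind_c b$ to
a sequence extracted from $(b_i)$, we find $j<i$ for which
$P(b_j)\cap P(b_i)$ contains some $a'$. Then $b_i\ind_c a'$, so
$b\ind_c a$. Now $a$ lies on a nonconstant $c$-indiscernible sequence.
By Lemma~\ref{lem:div}, this sequence is indiscernible over $cb'$ for
some $b'\equiv_{ca}b$. Thus $\tp(a/cb')$ is large, and so is
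$\tp(a/cb)$, a contradiction.
\end{proof}

\subsection{Morley sequences and symmetry}

\begin{definition}
A \emph{Morley sequence} over $c$ is a $c$-indiscernible sequence
$(a_i)$ such that $a_i\ind_c a_{<i}$ for all $i$. A \emph{Morley pair}
over $c$ consists of the first two terms of a Morley sequence indexed
by $\omega$.
\end{definition}

By finite character, being a Morley sequence depends only on the
diagram, so it survives stretching. Induction on $|F|$ using
Lemma~\ref{lem:pairs}, followed by finite character, shows that a
Morley sequence satisfies
\begin{equation}
\label{eq:tail}
a_F\ind_c a_i\qquad\text{whenever $F$ is a set of indices greater than $i$.}
\end{equation}

\begin{lemma}
\label{lem:morley}
If $a\ind_c b$ and $D$ is a set, then there is a Morley sequence
$(a_n)_{n<\omega}$ over $c$, indiscernible over $cb$, with $a_0=a$ and
$a_1\ind_c bD$.
\end{lemma}

\begin{proof}
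By Lemma~\ref{lem:ext}, choose $a'_i\equiv_{cb}a$ with
$a'_i\ind_c ba'_{<i}$, for $i<\pi'$. Extract $(a_n)$ over $cb$, and
conjugate over $cb$ so that $a_0=a$. Since $a_1\ind_c ba$,
Lemma~\ref{lem:ext} lets us conjugate once more, over $cba$, so that
$a_1\ind_c bD$.
\end{proof}

\begin{proposition}[Kim's lemma]
\label{prop:kim}
If a Morley sequence over $c$ is indiscernible over $cb$, then
$b\ind_c a$ for each of its terms $a$.
\end{proposition}

\begin{proof}
Stretch the sequence over $cb$ to $(a_i)_{i\in X}$, where $X$ is
$\theta$ with the order reversed. By bounded dividing there is
$F\subseteq X$ with $|F|<\kappa$ and $b\ind_{ca_F}a_X$. As $\theta$ is
regular, some $i\in X$ lies below all of $F$. Then $a_F\ind_c a_i$ by
\eqref{eq:tail}, and $b\ind_{ca_F}a_i$. Lemma~\ref{lem:pairs} gives
$b\ind_c a_i$, and $a_i\equiv_{cb}a$.
\end{proof}

\begin{corollary}
\label{cor:sym}
\leavevmode
\begin{enumerate}[\rm(1)]
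\item \emph{(Symmetry)} If $a\ind_c b$, then $b\ind_c a$.
\item \emph{(Exchange)} If $a\ind_c b$ and $e\ind_c ab$, then
$b\ind_c ae$.
\item If $(e,e')$ is a Morley pair over $c$, then so is $(e',e)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:morley} and
Proposition~\ref{prop:kim}, and (2) from Lemma~\ref{lem:pairs} and (1).
For (3), stretch to a Morley sequence $(e_n)_{n\in\mathbb Z}$ with
$e_0=e$ and $e_1=e'$. By \eqref{eq:tail}, symmetry and finite
character, $(e_{1-n})_{n<\omega}$ is also a Morley sequence.
\end{proof}

\section{Type amalgamation}
\label{sec:amalg}

Throughout this section the base $c$ is fixed. We write $\ind$ for
$\ind_c$, and Morley sequences and pairs are taken over $c$.

\subsection{Lascar strong types}

\begin{definition}
Tuples $a$ and $a'$ of the same length have the same \emph{Lascar
strong type} over a short set $A$, written $a\eqL_A a'$, if they are
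related by every $A$-invariant equivalence relation on tuples of that
length with fewer than $\lambda$ classes.
\end{definition}

The relation $\eqL_A$ is an $A$-invariant equivalence relation, and it
becomes finer as $A$ grows. It refines $\equiv_A$, which has fewer than
$\pi'$ classes by (P). Any two terms of an $A$-indiscernible sequence
have the same Lascar strong type over $A$. Otherwise, stretching would
give $\lambda$ pairwise inequivalent tuples for one of the relations in
the definition. So the term $a_1$ in Lemma~\ref{lem:morley} yields the
following.

\begin{lemma}
\label{lem:strongext}
If $a\ind b$ and $D$ is a set, then some $a'\eqL_{cb}a$ satisfies
$a'\ind bD$. \qed
\end{lemma}

\begin{lemma}
\label{lem:bounded}
Let $E$ be a $c$-invariant equivalence relation on the tuples of a
given short length. If $E$ holds of all Morley pairs, then $e\eqL_c e'$
implies $E(e,e')$.
\end{lemma}

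\begin{proof}
It suffices to show that $E$ has fewer than $\pi'$ classes. By
Lemma~\ref{lem:morley} with $b$ empty, every class contains a tuple
free from any prescribed set. If there were at least $\pi'$ classes, we
could therefore choose pairwise inequivalent $e_i$, for $i<\pi'$, with
$e_i\ind e_{<i}$. Extraction would give a Morley sequence whose first
two terms are inequivalent.
\end{proof}

\subsection{The amalgamation theorem}

We can now state and prove the result of Buechler and Lessmann.

\begin{theorem}[Type Amalgamation]
\label{thm:main}
Let $(M,\cR)$ be $\kappa$-simple, and let $c,a_1,a_2,b_1,b_2$ be tuples
of length $<\kappa$. Suppose that
\begin{enumerate}[\rm(1)]
\item $\tp(b_1/cb_2)$ does not divide over $c$;
\item $a_1\eqL_c a_2$;
\item $\tp(a_i/cb_i)$ does not divide over $c$, for $i=1,2$.
\end{enumerate}
Then there is $a$ such that $a\eqL_{cb_i}a_i$ for $i=1,2$ and
$\tp(a/cb_1b_2)$ does not divide over $c$.
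\end{theorem}

By Lemma~\ref{lem:div}, each nondividing statement in the theorem can
be read as an instance of $\ind$. The main step of the proof moves a
free triple along a Morley pair.

\begin{lemma}
\label{lem:step}
Let $(e,e')$ be a Morley pair with $b\ind ee'$. If $b\ind d$ and
$e\ind bd$, then there is $d'$ such that
\[
bd'\equiv_c bd,\qquad e'd'\equiv_c ed,\qquad e'\ind bd'.
\]
\end{lemma}

\begin{proof}
Take a Morley sequence $(e_i)_{i<\pi'}$ with $e_0=e$ and $e_1=e'$. Its
tail $(e_j)_{j\geq1}$ is indiscernible over $ce$, and $b\ind_{ce}e'$.
Hence there is $b_0$ with $b_0e_0e_j\equiv_c bee'$ for all $j>0$. Every
tail $(e_j)_{j\geq i}$ is conjugate over $c$ to the whole sequence, so
there are $b_i$ with
\[
b_ie_ie_j\equiv_c bee'\qquad(i<j<\pi').
\]
Extract from $(b_ie_i)_{i<\pi'}$ and conjugate over $c$. This gives a
$c$-indiscernible sequence $I=(b^*_ne^*_n)_{n<\omega}$ in which
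$b^*_0=b$, $e^*_0=e$, $e^*_1=e'$, and $(e^*_n)$ is a Morley sequence.

By exchange, $d\ind be$. So Lemma~\ref{lem:div} gives
$d'\equiv_{cbe}d$ such that $I$ is indiscernible over $cd'$. Thus
$bd'\equiv_c bd$ and $e'd'\equiv_c ed'\equiv_c ed$. Moreover, the
Morley sequence $(e^*_n)_{n\geq1}$ is indiscernible over $cbd'$. Kim's
lemma gives $bd'\ind e'$, and symmetry finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:strongext}, choose $u_1,u_2,v_1,v_2$ in this order so
that
\[
u_i\eqL_{cb_i}v_i\eqL_{cb_i}a_i\qquad(i=1,2),
\]
and so that each of the four is free from $b_1b_2$ together with those
chosen before it. Put $b=b_1u_1$ and $d=b_2u_2$. Then $v_1\eqL_c v_2$
and $v_2\ind bd$. Three applications of exchange give, in turn,
$b_2\ind b$, $b\ind d$ and $b\ind v_1v_2$.

Let $x,x',x''$ range over tuples of the length of $v_2$, and $y,y'$
over tuples of the length of $b$. Define
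\begin{align*}
R(y,x)&\iff\text{some $z$ satisfies } yz\equiv_c bd,\ \
xz\equiv_c v_2d \ \text{ and }\ x\ind yz;\\
E(x,x')&\iff\text{$R(y,x)\leftrightarrow R(y,x')$ for every $y$ with
$y\ind xx'$.}
\end{align*}
Both relations are $c$-invariant, and $E$ is reflexive and symmetric.
It is also transitive. Indeed, suppose $E(x,x')$, $E(x',x'')$ and
$y\ind xx''$. Lemma~\ref{lem:ext} gives $y'\equiv_{cxx''}y$ with
$y'\ind xx'x''$, and then
\[
R(y,x)\iff R(y',x)\iff R(y',x')\iff R(y',x'')\iff R(y,x'').
\]

Now let $(x,x')$ be a Morley pair, and let $y\ind xx'$. If $z$
witnesses $R(y,x)$, then $y\ind z$ because $b\ind d$, so
Lemma~\ref{lem:step} provides a witness for $R(y,x')$. The converse
follows in the same way, since $(x',x)$ is also a Morley pair. Thus $E$
holds of all Morley pairs, and Lemma~\ref{lem:bounded} gives
$E(v_1,v_2)$.

The tuple $d$ witnesses $R(b,v_2)$, and $b\ind v_1v_2$. Hence
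$R(b,v_1)$ has a witness $z$. Take an automorphism over $cb$ sending
$z$ to $d$, and let $a$ be the image of $v_1$. Then
\[
a\equiv_{cb}v_1,\qquad a\equiv_{cd}v_2,\qquad a\ind bd.
\]
In particular $a\ind b_1b_2$. Finally, $a\equiv_{cb_iu_i}v_i$ and
$v_i\eqL_{cb_i}u_i$, so invariance gives
$a\eqL_{cb_i}u_i\eqL_{cb_i}a_i$ for $i=1,2$.
\end{proof}

\begin{thebibliography}{Sha}

\bibitem[BC]{BC}
I.~Ben Yaacov and A.~Chernikov, \emph{An independence theorem for
$\mathrm{NTP}_2$ theories}, J. Symb. Log. \textbf{79} (2014), 135--153.
Numbering as in arXiv:1207.0289.

\bibitem[BL]{BL}
S.~Buechler and O.~Lessmann, \emph{Simple homogeneous models}, J. Amer.
Math. Soc. \textbf{16} (2003), 91--121; arXiv:math/0101036. Numbering
as in the version dated July 25, 2002.

\bibitem[Ca]{Ca}
E.~Casanovas, \emph{Simplicity simplified}, notes, Universitat de
Barcelona, 2002, revised 2004.

\bibitem[Hr]{Hr}
E.~Hrushovski, \emph{Stable group theory and approximate subgroups},
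J. Amer. Math. Soc. \textbf{25} (2012), 189--243.

\bibitem[Ki]{Ki}
B.~Kim, \emph{Forking in simple unstable theories}, J. London Math.
Soc. (2) \textbf{57} (1998), 257--267.

\bibitem[KP]{KP}
B.~Kim and A.~Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic
\textbf{88} (1997), 149--164.

\bibitem[Sha]{Sha}
Z.~Shami, \emph{Definability in low simple theories}, J. Symbolic Logic
\textbf{65} (2000), 1481--1490.

\bibitem[Sh]{Sh}
S.~Shelah, \emph{Simple unstable theories}, Ann. Math. Logic
\textbf{19} (1980), 177--203.

\bibitem[TZ]{TZ}
K.~Tent and M.~Ziegler, \emph{A Course in Model Theory}, Lecture Notes
in Logic 40, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
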